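\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\om}{\omega}
\newcommand{\bfU}{\boldsymbol{u}}
\newcommand{\bfA}{\boldsymbol{a}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[On the Boundedness of the Vorticity under Kuksin Measures]
{On the Boundedness of the Vorticity under Kuksin Measures: A~Short~Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Glatt-Holtz, \v{S}ver\'ak and Vicol that inviscid limits of invariant measures for the 2D stochastic Navier-Stokes equations, with noise of size $\sqrt\nu$, are carried by bounded vorticities. In place of their stochastic Moser iteration we apply It\^o's formula once, to $\log\int e^{\beta\om}\,dx$, and sum a telescoping series in $\beta$. This gives $\E\|\om\|_{L^\infty}\le C\|\sigma\|_{L^4}$ for every viscosity and every invariant measure, where $\sigma$ is the noise coefficient and $C$ depends only on the torus.
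\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\TT=\RR^2/\Lambda$ be the flat torus associated with an arbitrary lattice $\Lambda$. This paper concerns the randomly forced Navier-Stokes equations on $\TT$, written for the vorticity as
\begin{equation}\label{eq:SNS}
d\om+(\bfU\cdot\nabla\om-\nu\Delta\om)\,dt=\sqrt\nu\sum_k\sigma_k\,dW^k,
\qquad \bfU=\nabla^\perp\Delta^{-1}\om .
\end{equation}
Here $\nu>0$, the $W^k$ are independent standard Brownian motions, and both $\om$ and the real functions $\sigma_k(x)$ have zero mean. We assume throughout that
\begin{equation}\label{eq:noise}
\sum_k\|\sigma_k\|_{H^1}^2<\infty .
\end{equation}
This includes forcing on finitely many Fourier modes. No non-degeneracy is required of the noise.

\subsection{The inviscid limit}
The factor $\sqrt\nu$ in \eqref{eq:SNS} balances the forcing against the dissipation. Kuksin \cite{Kuksin04} showed that, with this scaling, invariant measures $\mu_\nu$ of \eqref{eq:SNS} converge weakly in $L^2$ along subsequences $\nu_j\to0$, and that the limits $\mu_0$ are invariant for the Euler equation. As in \cite{GSV}, we refer to these limits as \emph{Kuksin measures}. Their general theory is presented in \cite[Chapter 5]{KS}, and recent work on a Galerkin model may be found in \cite{SW}.

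The construction gives $\mu_0(H^1)=1$. In two dimensions this just fails to place $\om$ in $L^\infty$, the class in which Yudovich \cite{Yudovich} proved that the Euler equation is well posed.

\subsection{Main result}
Glatt-Holtz, \v{S}ver\'ak and Vicol \cite[Theorem 1.1]{GSV} closed this gap by proving that $\|\om\|_{L^\infty}$ is $\mu_0$-integrable. Our purpose is to give a simpler proof of their theorem, in the following quantitative form.

\begin{theorem}[{\bf Bounded vorticity under Kuksin measures}]\label{thm:main}
Assume \eqref{eq:noise}. Then every Kuksin measure satisfies
\begin{equation}\label{eq:main}
\int\|\om\|_{L^\infty}\,d\mu_0(\om)\le 8K\|\sigma\|_{L^4}<\infty ,
\end{equation}
where $|\sigma|^2=\sum_k\sigma_k^2$ and $K=K(\Lambda)$ is the constant in the Sobolev inequality \eqref{eq:Sobolev}.
\end{theorem}

The same bound holds for every $\mu_\nu$. The detailed statements are Theorems~\ref{thm:uniform} and~\ref{thm:limit} below, which contain Theorems 4.1 and 4.2 of \cite{GSV}. The bound obtained there involves $\|\sigma\|_{L^\infty}$, while ours needs only $\|\sigma\|_{L^4}$.

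\subsection{Earlier $L^\infty$ estimates and the idea of the proof}\label{sec:idea}
On the viscous time scale the drift in \eqref{eq:SNS} is $\bfU/\nu$, so the estimate must not depend on the size of the drift. Moreover the drift depends on the noise. This prevents a direct use of Duhamel's formula, which handles deterministic operators \cite{KNP}.

The proof in \cite{GSV} builds on \cite{DMS} and carries Moser's iteration \cite{Moser60} over to this setting. It runs a recursion for mixed space-time norms on nested time intervals. At each step it needs an interpolation inequality and a Burkholder-Davis-Gundy inequality, whose constant has to be tracked as the exponent tends to zero. An exponential moment of the enstrophy controls the first term of the recursion. Related supremum estimates for parabolic SPDE also proceed by Moser or De Giorgi iteration \cite{DG,HWW}, and the $L^\infty$ bound for passive scalars in \cite{BCG} appeals to \cite{GSV}. We know of no proof of the theorem by another method.

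We work instead with the quantity and the probability density
\[
\frac1\beta\log\int e^{\beta\om}\,dx,
\qquad
\rho=\frac{e^{\beta\om}}{\int e^{\beta\om}\,dx}.
\]
The first increases from $0$ to $\esssup\om$ as $\beta$ goes from $0$ to $\infty$, and doubling $\beta$ increases it by exactly $\beta^{-1}\log\|\rho\|_{L^2}$. In its It\^o differential the transport term vanishes, the viscous term is a multiple of $\int\rho|\nabla\om|^2dx$, and the It\^o correction is at most a multiple of $\int\rho|\sigma|^2dx$. Stationarity and the Sobolev inequality then give
\[
\E\|\rho\|_{L^2}\le 1+C\beta^2\|\sigma\|_{L^4}^2 .
\]
The increments are therefore summable over dyadic $\beta$, and this proves the theorem. Each increment is bounded on its own, so there is no recursion. The martingale enters only through having mean zero.

The ingredients have well-known antecedents. Applying It\^o's formula to Casimirs $\int F(\om)\,dx$ of a stationary solution is the method behind the balance relations of Kuksin and Penrose \cite{KP}, from which Kuksin \cite{Kuksin06} derived exponential moments of $\om$ at a point. The use of the Sobolev inequality to raise an exponent is Moser's, and the cancellation of the transport term is the same one that underlies \cite{GSV}. Comparing $\int e^{2\beta f}$ with $(\int e^{\beta f})^2$ is a device of Aida and Stroock \cite{AS}, akin to the Herbst argument, and letting $\beta\to\infty$ in such arguments is a known way to bound Lipschitz functions \cite[Section 2]{Ledoux}. In those works a pointwise bound on $\nabla f$ controls $\int\rho|\nabla f|^2$. Our observation is that stationarity provides this control on average, provided the logarithm is taken \emph{before} the expectation.\footnote{In the other order, $\beta^{-1}\log\E\int e^{\beta\om}dx$ tends to the essential supremum of $\om$ over both space and randomness, which is in general infinite.}

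\medskip
{\bf Organization of the Paper.} Section~\ref{sec:setting} fixes notation and states the standard facts that we use. Section~\ref{sec:proof} contains the proof, followed by a version of the estimate for non-stationary solutions of drift-diffusion equations.

\section{Mathematical setting and two classical inequalities}\label{sec:setting}

We normalize $dx$ so that $\TT$ has measure one, and all spatial integrals and norms refer to this measure. We write $H^m$ for the Sobolev space of order $m$ of mean-zero functions, so that $H^0\subset L^2$. For the noise we set $\|\sigma\|_{L^p}=\|\,|\sigma|\,\|_{L^p}$. Since $H^1\subset L^4$, assumption \eqref{eq:noise} gives
\[
\|\sigma\|_{L^4}^2\le\sum_k\|\sigma_k\|_{L^4}^2<\infty .
\]

\subsection{Solutions and invariant measures at fixed viscosity}
The following facts are standard; see \cite[Chapters 2 and 5]{KS}. For each $\nu>0$, equation \eqref{eq:SNS} defines a Markov process on $H^0$ with at least one invariant probability measure. Every such measure $\mu_\nu$ satisfies the enstrophy balance
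\begin{equation}\label{eq:balance}
\int\|\nabla\om\|_{L^2}^2\,d\mu_\nu(\om)=\frac12\|\sigma\|_{L^2}^2 .
\end{equation}
A solution with initial datum in $H^1$ satisfies, almost surely,
\begin{equation}\label{eq:regularity}
\om\in C([0,\infty);H^1)\cap L^2_{loc}([0,\infty);H^2).
\end{equation}
By \eqref{eq:balance}, this applies to the stationary solution whose law at each time is $\mu_\nu$.

\subsection{The Sobolev and Moser-Trudinger inequalities}
There is a constant $K=K(\Lambda)$ such that
\begin{equation}\label{eq:Sobolev}
\Big\|g-\int g\,dx\Big\|_{L^2}\le K\|\nabla g\|_{L^1}
\qquad\text{for all } g\in W^{1,1}(\TT).
\end{equation}
There is also a constant $C_0=C_0(\Lambda)$ such that
\begin{equation}\label{eq:MT}
0\le\log\int e^f\,dx\le C_0\|\nabla f\|_{L^2}^2
\qquad\text{for all } f\in H^1 .
\end{equation}
Here the lower bound is Jensen's inequality and the upper bound is the Moser-Trudinger inequality.\footnote{It is often stated with an additive constant on the right. That constant can be absorbed when $s=\|\nabla f\|_{L^2}\ge1$. When $0<s<1$, integrate $e^f\le1+f+s^2e^{|f|/s}$ and apply the usual form to $\pm f/s$.} Both \eqref{eq:Sobolev} and the Moser-Trudinger inequality are proved in \cite[Chapter 2]{Aubin}. We use \eqref{eq:MT} only to justify limits and integrability, and $C_0$ does not appear in \eqref{eq:main}.

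\section{Uniform $L^\infty$ bounds and passage to the limit}\label{sec:proof}

The core of the argument is the following estimate at fixed viscosity.

\begin{theorem}[{\bf Viscosity-independent bound}]\label{thm:uniform}
Assume \eqref{eq:noise}. Let $\nu>0$, let $\mu_\nu$ be any invariant measure of \eqref{eq:SNS}, and let $\om$ be the corresponding stationary solution. Then
\begin{equation}\label{eq:uniform}
\E\|\om\|_{L^\infty}\le8K\|\sigma\|_{L^4}.
\end{equation}
\end{theorem}

The bound survives the limit $\nu\to0$, which gives Theorem~\ref{thm:main}.

\begin{theorem}[{\bf Limiting measures}]\label{thm:limit}
Assume \eqref{eq:noise}, and let $\{\mu_\nu\}_{\nu>0}$ be any family of invariant measures of \eqref{eq:SNS}. Every sequence $\nu_j\to0$ has a subsequence along which $\mu_{\nu_j}$ converges weakly as probability measures on $H^0$. Every such limit $\mu_0$ satisfies \eqref{eq:main}, and in particular $\mu_0(L^\infty)=1$.
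\end{theorem}

We dispose of the passage to the limit first.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The embedding $H^1\subset H^0$ is compact, so \eqref{eq:balance} and Prokhorov's theorem give a convergent subsequence. The map $\om\mapsto\|\om\|_{L^\infty}\in[0,\infty]$ is lower semicontinuous on $H^0$, because balls of $L^\infty$ are closed in $L^2$. By the portmanteau theorem and \eqref{eq:uniform},
\[
\int\|\om\|_{L^\infty}\,d\mu_0\le\liminf_{j\to\infty}\int\|\om\|_{L^\infty}\,d\mu_{\nu_j}\le8K\|\sigma\|_{L^4}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
If $\sigma=0$ then $\om=0$ by \eqref{eq:balance}, so we may assume that
\[
A:=\frac{K}{\sqrt2}\,\|\sigma\|_{L^4}>0 .
\]
For $f\in H^1$ define
\[
\Phi(f)=\log\int e^f\,dx,\qquad \rho(f)=e^{f-\Phi(f)},\qquad r(f)=\|\rho(f)\|_{L^2}.
\]
Then $\Phi(f)\ge0$ by \eqref{eq:MT}, and $r(f)\ge1$ because $\rho(f)$ is a probability density.

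\smallskip
{\sc Step 1: A telescoping series.}
Since $r(f)^2=e^{\Phi(2f)-2\Phi(f)}$, for $\beta>0$ we have
\[
\frac{\log r(\beta f)}{\beta}=\frac{\Phi(2\beta f)}{2\beta}-\frac{\Phi(\beta f)}{\beta}.
\]
The quotient $\Phi(\beta f)/\beta=\log\|e^f\|_{L^\beta}$ tends to $\esssup f\in[0,\infty]$ as $\beta\to\infty$. By \eqref{eq:MT} it tends to $0$ as $\beta\to0$. Summing over $\beta_n=2^n/A$ gives
\begin{equation}\label{eq:telescope}
\esssup f=\sum_{n\in\ZZ}\frac{\log r(\beta_nf)}{\beta_n},
\end{equation}
where all terms are nonnegative.

\smallskip
{\sc Step 2: One application of It\^o's formula.}
We show that
\begin{equation}\label{eq:key}
\E\,r(\beta\om)^2\le(1+A^2\beta^2)^2\qquad\text{for every }\beta\in\RR .
\end{equation}
Fix $\beta$ and abbreviate $\rho=\rho(\beta\om)$ and $r=r(\beta\om)$. The derivatives of $\Phi$ at $\beta\om$ are $\Phi'h=\int\rho h\,dx$ and $\Phi''(h,h)=\int\rho h^2dx-(\int\rho h\,dx)^2$. It\^o's formula\footnote{To justify it, apply the finite-dimensional formula to $\Phi(\beta P_N\om)$, where $P_N$ projects onto the Fourier modes of frequency at most $N$, and let $N\to\infty$. By \eqref{eq:regularity}, almost surely $P_N\om\to\om$ in $C([0,T];H^1)$, and the drift $F=\nu\Delta\om-\bfU\cdot\nabla\om$ lies in $L^2(0,T;L^2)$, so that $P_NF\to F$ there. Also $\sum_k\|P_N\sigma_k-\sigma_k\|_{L^4}^2\to0$ by \eqref{eq:noise}. The bound $\|e^f-e^g\|_{L^2}\le\|f-g\|_{L^4}\|e^f+e^g\|_{L^4}$ and \eqref{eq:MT} show that $\Phi:H^1\to\RR$ and $\rho:H^1\to L^2$ are Lipschitz on bounded sets. Hence the $dt$ integrals converge almost surely. The integrands of the stochastic integrals converge in $\ell^2$, uniformly on $[0,T]$ and almost surely, so those integrals converge in probability.} therefore reads
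\begin{equation}\label{eq:Ito}
d\Phi(\beta\om)=\beta\int\rho\,(\nu\Delta\om-\bfU\cdot\nabla\om)\,dx\,dt
+\frac{\nu\beta^2}{2}\sum_k\Big[\int\rho\sigma_k^2\,dx-\Big(\int\rho\sigma_k\,dx\Big)^2\Big]dt+dM,
\end{equation}
where $M(t)=\sqrt\nu\,\beta\sum_k\int_0^t\big(\int\rho\sigma_k\,dx\big)\,dW^k$ is a continuous local martingale.

For almost every $t$ we have $\om\in H^2\subset L^\infty$, and $\nabla\rho=\beta\rho\nabla\om\in L^2$. As $\bfU$ is divergence free,
\[
\beta\int\rho\,\bfU\cdot\nabla\om\,dx=\int\bfU\cdot\nabla\rho\,dx=0 .
\]
For the viscous term we integrate by parts, apply the Cauchy-Schwarz inequality with respect to the probability measure $\rho\,dx$, and then use \eqref{eq:Sobolev}:
\[
-\beta\int\rho\,\Delta\om\,dx=\beta^2\int\rho|\nabla\om|^2dx
\ge\|\nabla\rho\|_{L^1}^2\ge\frac{\|\rho-1\|_{L^2}^2}{K^2}=\frac{r^2-1}{K^2}.
\]
The It\^o correction is at most
\[
\frac{\nu\beta^2}{2}\int\rho|\sigma|^2dx\le\frac{\nu\beta^2}{2}\|\sigma\|_{L^4}^2\,r=\frac{\nu}{K^2}A^2\beta^2r .
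\]
Since $r\ge1$, we have $1+A^2\beta^2r\le(1+A^2\beta^2)r\le\frac12(1+A^2\beta^2)^2+\frac12r^2$. Thus \eqref{eq:Ito} gives
\[
d\Phi(\beta\om)\le\frac{\nu}{K^2}\big(1+A^2\beta^2r-r^2\big)dt+dM
\le\frac{\nu}{2K^2}\big((1+A^2\beta^2)^2-r^2\big)dt+dM .
\]
Let $\tau_m\uparrow\infty$ be stopping times that localize $M$. Integrate over $[0,T\wedge\tau_m]$, discard $\Phi(\beta\om(T\wedge\tau_m))\ge0$, and take expectations. Letting $m\to\infty$ by monotone convergence, we obtain
\begin{equation}\label{eq:average}
\frac1T\int_0^T\E\,r(\beta\om(t))^2\,dt\le(1+A^2\beta^2)^2+\frac{2K^2}{\nu T}\,\E\,\Phi(\beta\om(0)).
\end{equation}
By stationarity the left side equals $\E\,r(\beta\om)^2$. The last expectation is finite by \eqref{eq:MT} and \eqref{eq:balance}. Letting $T\to\infty$ proves \eqref{eq:key}.

\smallskip
{\sc Step 3: Summation.}
Jensen's inequality and \eqref{eq:key} give $\E\log r(\pm\beta_n\om)\le\log(1+4^n)$. Since $\om$ has zero mean, $\|\om\|_{L^\infty}\le\esssup\om+\esssup(-\om)$. Applying \eqref{eq:telescope} to $\pm\om$, we conclude that
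\begin{equation}\label{eq:sum}
\E\|\om\|_{L^\infty}\le2A\sum_{n\in\ZZ}2^{-n}\log(1+4^n)
\le2A\Big(\sum_{n\le0}2^n+\log2\sum_{n\ge1}\frac{2n+1}{2^n}\Big)=2A(2+5\log2)\le11A .
\end{equation}
As $11A\le8K\|\sigma\|_{L^4}$, this is \eqref{eq:uniform}.
\end{proof}

\begin{remark}[{\bf General drifts and non-stationary solutions}]\label{rem:drift}
The relation between $\bfU$ and $\om$ played no part in \eqref{eq:average}. Let $\bfA$ be a progressively measurable, divergence-free vector field with paths in $L^2_{loc}([0,\infty);L^\infty)$. Let $\om$ be an adapted solution of
\[
d\om+(\bfA\cdot\nabla\om-\Delta\om)\,dt=\sum_k\sigma_k\,dW^k
\]
that satisfies \eqref{eq:regularity} and $\E\|\nabla\om(0)\|_{L^2}^2<\infty$. Then \eqref{eq:average} holds with $\nu=1$. By \eqref{eq:MT}, its right side is at most $(1+B^2\beta^2)^2$, where
\[
B^2=A^2+K^2C_0T^{-1}\,\E\|\nabla\om(0)\|_{L^2}^2 .
\]
Steps 1 and 3, with $B$ in place of $A$ and $T^{-1}\int_0^T\E(\cdot)\,dt$ in place of $\E$, now give
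\[
\frac1T\int_0^T\E\|\om(t)\|_{L^\infty}\,dt
\le8K\|\sigma\|_{L^4}+11K\Big(\frac{C_0}{T}\,\E\|\nabla\om(0)\|_{L^2}^2\Big)^{1/2}
\]
for every $T>0$, whatever the size of $\bfA$. The iteration in \cite{GSV} also yields a smoothing estimate from $L^2$ with a supremum in time \cite[Remark 4.4]{GSV}. We do not reprove that estimate, and the argument above shows that Theorem~\ref{thm:main} does not require it.
\end{remark}

\end{document}
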